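\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Homogenization Rates for Combustion in Random Media]
{Improved Homogenization Rates for \\ Combustion in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error estimates in the stochastic homogenization of reaction-diffusion equations with ignition reactions in dimensions $d\le3$. For reactions with finite ranges of dependence, the error is $O((\eps|\ln\eps|)^{1/4})$, simultaneously for all open initial sets. The exponent improves to $\frac13$ in isotropic media, and to $\frac12$ for planar fronts and in the outer bound for convex sets. The previous result, due to Zhang and Zlato\v s, covers bounded convex sets and has an exponent below $\frac1{16}$. We also treat reactions whose dependence at distance $n$ decays like $n^{-m}$. For those generated by independent variables, with $m\le\frac12$, we show that the optimal exponent for planar fronts is $m$.
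\end{abstract}

\maketitle

\section{Introduction}

The temperature $u\in[0,1]$ of a burning random medium is commonly modeled by
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u,\omega)
\end{equation}
on $(0,\infty)\times\bbR^d$. Here $\omega$ is drawn from a probability space $(\Omega,\mathcal F,\bbP)$, and $f\ge0$ is an {\it ignition reaction}, so it vanishes at $u=1$ and for all small $u$. When $f$ is independent of $(x,\omega)$, the hot region expands at an asymptotically constant speed \cite{AW}. In a sufficiently mixing medium one expects similar behavior on large scales. The functions $u_\eps(t,x,\omega):=u(\eps^{-1}t,\eps^{-1}x,\omega)$ solve
\begin{equation}\label{1.2}
(u_\eps)_t=\eps\Delta u_\eps+\eps^{-1}f(\eps^{-1}x,u_\eps,\omega),
\end{equation}
and if $u_\eps(0,\cdot,\omega)$ is close to $\chi_A$, then $u_\eps(t,\cdot,\omega)$ should be close to the characteristic function of a deterministic set $\Theta^A(t)$. This set moves with a speed $c^*(e)>0$ that depends only on its outer normal $e$. More precisely, for open $A$ we let $\Theta^A(t):=\{v(t,\cdot)>0\}$, where $v$ is a Lipschitz viscosity solution to
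\begin{equation}\label{1.3}
v_t=c^*\left(-\frac{\nabla v}{|\nabla v|}\right)|\nabla v|
\end{equation}
with $\{v(0,\cdot)>0\}=A$. We also let $\Theta^A(t):=\emptyset$ for $t<0$.

In one dimension, deterministic speeds were obtained by Nolen and Ryzhik \cite{NR}, and a central limit theorem for the front position by Nolen \cite{Nolen}. The theory in several dimensions rests on a result of Zlato\v s \cite{Zla}, by which the transition from $u\sim0$ to $u\sim1$ occurs over bounded distances when $d\le3$ (this can fail when $d\ge4$). Homogenization for $d\le3$ was then proved by Lin and Zlato\v s \cite{LZ} for isotropic reactions, and by Zhang and Zlato\v s \cite{ZZ1} for reactions that have, or are close to having, finite ranges of dependence.

To our knowledge, the best rate of convergence so far is that of Zhang and Zlato\v s \cite[Theorem 1.3]{ZZ2}. If $A$ is bounded and convex and the initial data approximate $\chi_A$ up to distance $\eps^\nu$, they locate the level sets of $u_\eps$ up to distance $\eps^{\sigma_0}$, with probability at least $1-\exp(-\eps^{-2\sigma_0})$, where
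\begin{equation}\label{1.4}
\sigma_0=\frac12\min\left\{\frac1{8m_1},\ \frac{m}{4m_3+8m},\ \nu\right\}<\frac1{16}.
\end{equation}
The numbers $m_1>1$ and $m_3\ge1$ measure the degeneracy of $f$ at $u=1$, and $m$ is from {\bf(D2)} below. The middle term is absent for finite ranges of dependence. Rates for related Hamilton-Jacobi equations and geometric motions appear in \cite{ACS,AC}, and Fischer and Ingmanns \cite{FI} recently obtained all exponents below $\frac19$ for forced mean curvature flow through isotropic random obstacles.

In this paper we obtain substantially larger exponents, which do not depend on the degeneracy of $f$ at $u=1$, and we drop all restrictions on the shape of $A$. Our first two hypotheses are those of \cite{ZZ2}, except that we only need stationarity under integer shifts.

\smallskip
\begin{itemize}
\item[\bf(H1)] The function $f:\bbR^d\times[0,1]\times\Omega\to[0,\infty)$ is measurable in $\omega$, and its law is invariant under shifts of $x$ by $\bbZ^d$. It is $M$-Lipschitz in $x$ and in $u$, with $M\ge1$. There are $\theta_1\in(0,\frac12)$, $m_1>1$, and $\alpha_1>0$ such that $f=0$ for $u\in[0,\theta_1]\cup\{1\}$, while for $u\in[1-\theta_1,1]$, $f$ is non-increasing in $u$ and at least $\alpha_1(1-u)^{m_1}$.
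\smallskip
\item[\bf(H2)] We have $d\le3$, and $f$ is a {\it pure ignition} reaction. That is, with $\theta_{x,\omega}:=\inf\{u\,|\,f(x,u,\omega)>0\}$ and for each $\eta>0$, $f$ has a positive lower bound on the set where $\theta_{x,\omega}+\eta\le u\le1-\theta_1$.
\end{itemize}
\smallskip

For a random reaction, let $\calE(U)$ be the $\sigma$-algebra generated by its values at the points of $U\times[0,1]$. The reaction has {\it range of dependence at most $\rho$} if $\calE(U)$ and $\calE(V)$ are independent whenever $\dist(U,V)>\rho$. We will assume one of the following, with some $m,\alpha>0$.

\smallskip
\begin{itemize}
\item[\bf(D1)] $f$ has a finite range of dependence.
\smallskip
\item[\bf(D2)] For each large $n$ there is a random reaction $f_n$ with range of dependence at most $n$ and $\sup|f_n-f|\le\alpha n^{-m}$.
\smallskip
\item[\bf(D3)] $\bbP$ is a product measure on $\Omega=\prod_{z\in\bbZ^d}\Omega_z$, and for each $n\ge1$ we have $|f(x,u,\omega)-f(x,u,\omega')|\le\alpha n^{-m}$ whenever $\omega_z=\omega_z'$ for all $|z-x|\le n$.
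\end{itemize}
\smallskip

The second of these is hypothesis (H4) in \cite{ZZ2}; we will not need the accompanying hypothesis (H3), which defines $m_3$. The third is a special case of the second, and it includes \cite[Example 1.5]{ZZ1}. We let
\begin{equation}\label{1.5}
\gamma:=\begin{cases}\frac12&\text{under {\bf(D1)}},\\ \frac m{1+2m}&\text{under {\bf(D2)}},\\ \text{any number in }\left(0,\min\{m,\frac12\}\right)&\text{under {\bf(D3)}}.\end{cases}
\end{equation}
We write $B_r(A)$ for the open $r$-neighborhood of $A$, and $\Gamma_{u_\eps,\theta}(t):=\{x\,|\,u_\eps(t,x,\omega)\ge\theta\}$.

\begin{theorem}\label{T.1}
Assume {\bf(H1)}, {\bf(H2)}, and one of {\bf(D1)--(D3)}. There are $R\ge1$ and a Lipschitz $c^*:\bbS^{d-1}\to(0,\infty)$ such that for any $\theta\in(0,1)$ and $N\ge1$, the following holds with some $C>0$. For each $\eps\in(0,\frac12]$ and $\lambda\ge|\ln\eps|$ there is an event of probability at least $1-e^{-\lambda}$ on which, whenever $A_\pm\subseteq\bbR^d$ are non-empty open sets and $u_\eps$ solves \eqref{1.2} with
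\begin{equation}\label{1.6}
(1-\theta_1)\chi_{B_{R\eps}(A_-)}\le u_\eps(0,\cdot,\omega)\le\chi_{A_+},
\end{equation}
we have for all $t\in[0,N]$,
\begin{equation}\label{1.7}
\Theta^{A_-}\big(t-C(\eps\lambda)^{\sigma_-}\big)\cap B_N(0)\ \subseteq\ \Gamma_{u_\eps,\theta}(t)\cap B_N(0)\ \subseteq\ \Theta^{A_+}\big(t+C(\eps\lambda)^{\sigma_+}\big).
\end{equation}
Here one can take
\begin{itemize}
\item[(i)] $\sigma_\pm=\frac\gamma{1+2\gamma}$ for all $A_\pm$;
\item[(ii)] $\sigma_\pm=\frac\gamma{1+\gamma}$ for all $A_\pm$ if $c^*$ is constant (e.g., if the law of $f$ is rotation invariant);
\item[(iii)] $\sigma_+=\gamma$ if $A_+$ is convex, and $\sigma_-=\gamma$ if $A_-$ is a half-space.
\end{itemize}
Under {\bf(D3)} we also require $\lambda\le p|\ln\eps|$, where $p\ge1$ is arbitrary and $C$ depends on it.
\end{theorem}

The exponents in (i), (ii), (iii) are thus $\frac14,\frac13,\frac12$ under {\bf(D1)}, and $\frac m{1+4m},\frac m{1+3m},\frac m{1+2m}$ under {\bf(D2)}. Under {\bf(D3)} they are arbitrarily close to $\frac14,\frac13,\frac12$ as soon as $m\ge\frac12$. Our second result shows that under {\bf(D3)} with $m\le\frac12$, no exponent above $m$ is possible for planar fronts, in any of the dimensions considered.

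\begin{theorem}\label{T.2}
Let $d\le3$, $m\in(0,\frac12]$, and $e\in\bbS^{d-1}$. There is $f$ satisfying {\bf(H1)}, {\bf(H2)}, and {\bf(D3)} with this $m$, whose law is invariant under all shifts, and there are $c>0$ and $\eps_j\to0$ with the following property. If $u_\eps$ solves \eqref{1.2} with initial data $\chi_{\{x\cdot e<0\}}$ and $t_\eps:=\inf\{t\,|\,u_\eps(t,e,\omega)\ge\frac12\}$, then
\[
\bbP\big[\,|t_{\eps_j}-\tau|\ge c\,\eps_j^m\,\big]\ge c\qquad\text{for all $j$ and all $\tau\in\bbR$.}
\]
The same holds if the half-space is replaced by its intersection with a large enough ball $B_r(0)$.
\end{theorem}

\noindent{\it Remarks.} 1. For non-convex sets the error has to be measured in time, as in \eqref{1.7}, because an unburnt pocket of $u_\eps$ may close slightly later than the corresponding pocket of $\Theta^A(t)$.
\smallskip

2. Theorem \ref{T.1} implies the result of \cite{ZZ2}. Let $A$ be open, bounded, and convex, let $A^0_r:=\{x\in A\,|\,\dist(x,\partial A)>r\}$, and assume $(1-\theta_1)\chi_{A^0_{\eps^\nu}}\le u_\eps(0,\cdot,\omega)\le\chi_{B_{\eps^\nu}(A)}$. Take $A_-:=A^0_{\eps^\nu+R\eps}$ and $A_+:=B_{\eps^\nu}(A)$. Since $\Theta^A(t)$ is convex and expands with speeds between two positive constants, \eqref{1.7} (and \eqref{5.6} for small $t$) yields
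\[
\big(\Theta^A(t)\big)^0_{\delta_-}\subseteq\Gamma_{u_\eps,\theta}(t)\subseteq B_{\delta_+}\big(\Theta^A(t)\big)\qquad\text{for $t\in[C\eps,N]$},
\]
with $\delta_\pm:=C(\eps\lambda)^{\sigma_\pm}+C\eps^\nu$ and $C$ now also depending on $A$. The choice $\lambda:=\eps^{-1/8}$ gives both a smaller error and a larger probability than \eqref{1.4}.
\smallskip

3. We do not know whether the exponents in (i) and (ii) are optimal, and in particular whether \eqref{1.7} holds with $\sigma_\pm=\gamma$ for all sets. Under {\bf(D1)}, the exponent $\frac12$ in (iii) is that of the one-dimensional central limit theorem \cite{Nolen}, but we do not claim that it is optimal when $d\ge2$.
\smallskip

4. The restriction $d\le3$ enters only through Lemma \ref{L.2.1}(iii).

\subsection{Organization of the Paper and Methods}
Section \ref{S2} contains notation and the results we quote. In Section \ref{S3} we show that restarting a solution from its hot set changes all later arrival times by only $O(1)$. This is what removes $m_1$ and $m_3$ from the exponents. The proof uses a time-shifted supersolution in the tradition of Fife and McLeod \cite{FM} (see \cite{MNRR,Zla2} for heterogeneous ignition fronts in one dimension), with a correction term that need not be small behind the front.

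In Section \ref{S4} we bound fluctuations of arrival times and find the rate for planar fronts. The martingale in Proposition \ref{P.4.1} goes back to Kesten \cite{Kesten}, and in the form used here to \cite{ACS,AC}; it was adapted to \eqref{1.1} in \cite{ZZ1}. Under {\bf(D3)} we improve its conclusion by an induction on scales.

Theorem \ref{T.1} is proved in Section \ref{S5}. There we use planar fronts as local barriers for sets with interior balls, as was done in \cite{ZZ2}, but organize this as a geometric version of the doubling of variables from \cite{CL2,CDI}, which needs no convexity. Theorem \ref{T.2} is proved in Section \ref{S6}.

\section{Preliminaries and Notation}\label{S2}

Constants denoted $C$ may change from line to line. They depend only on the data in the hypotheses and on $\gamma$, unless we say otherwise. All sets $S,S'\subseteq\bbR^d$ are non-empty, solutions take values in $[0,1]$, and reactions are extended by $0$ for $u\ge1$.

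\subsection{General Ignition Reactions}
Let $F_0$ be the largest $M$-Lipschitz function on $[0,1]$ that does not exceed $\alpha_1(1-u)^{m_1}\chi_{[1-\theta_1,1]}(u)$, and let $c_0>0$ be its traveling front speed. For a small $\xi>0$, let $\calR$ be the class of deterministic reactions $g(x,u)\ge0$ that have the Lipschitz, vanishing, monotonicity, and lower bound properties from {\bf(H1)}, and satisfy
\begin{equation}\label{2.1}
g(x,u)>\tfrac18c_0^2u\quad\text{and}\quad u\le u'\le1-\theta_1\qquad\Longrightarrow\qquad g(x,u')\ge\xi.
\end{equation}
If $f(x,u,\omega)>\frac18c_0^2u$, then $u\ge\theta_{x,\omega}+\frac{c_0^2\theta_1}{8M}$. So by {\bf(H2)} we can fix $\xi$ such that each $f(\cdot,\cdot,\omega)$ satisfies \eqref{2.1} with $2\xi$ in place of $\xi$. In this section and the next we consider
\begin{equation}\label{2.2}
u_t=\Delta u+g(x,u),
\end{equation}
and all constants are uniform in $g\in\calR$.

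The following lemma collects the results on \eqref{2.2} that we quote. Parts (i) and (ii) are \cite[Lemmas 2.1 and 2.3]{ZZ2}. Part (iii) is the bounded width theorem of \cite{Zla}, in the form given in \cite[Definition 2.3 and Lemma 2.4]{ZZ1}; see also \cite[(4.2)]{ZZ2}.

\begin{lemma}\label{L.2.1}
Let $d\le3$. There are $\theta^*\in(0,\frac14\theta_1]$, $\mu_*\in(0,1]$, $R_0,\kappa_*\ge1$, and for each $\theta\in(0,1)$ a number $\kappa_\theta>0$, such that the following hold for all $g\in\calR$.

(i) Let $u$ solve \eqref{2.2} and $u(t_0,y)\ge1-2\theta^*$, where $t_0\ge1$, or $t_0\ge0$ and $u_t\ge0$. Then $u(t,x)\ge\theta$ whenever $t\ge t_0+\kappa_\theta+2c_0^{-1}|x-y|$.

(ii) For each $S$ there is a smooth $u_{0,S}$, independent of $g$, with $\Delta u_{0,S}+F_0(u_{0,S})\ge0$ and
\[
(1-\theta^*)\chi_S\le u_{0,S}\le(1-\theta^*)\chi_{B_{R_0}(S)}.
\]
The solution $u_S$ to \eqref{2.2} with these initial data is non-decreasing in time.

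(iii) With $\Gamma_S(t):=\{x\,|\,u_S(t,x)\ge1-\theta^*\}$, we have $u_S(t,x)\le e^{1-\mu_*\dist(x,\Gamma_S(t))}$ for all $t\ge0$ and $x$. Moreover, $(u_S)_t(t,x)\ge\mu_*$ whenever $t\ge\kappa_*$ and $u_S(t,x)\in[\theta^*,1-\theta^*]$.
\end{lemma}

We will also use a standard bound on the speed of propagation. Let $v,w$ solve \eqref{2.2} with $M$-Lipschitz (in $u$) reactions $g,g'$, respectively. If $g\le g'$ and $v(0,\cdot)\le w(0,\cdot)$ on $B_r(x)$, then
\begin{equation}\label{2.3}
v(t,x)\le w(t,x)+2d\,e^{(M+1)t-r/\sqrt d}.
\end{equation}
Indeed, $z(t,y):=\sum_{i,\pm}e^{(M+1)t\pm(y_i-x_i)-r/\sqrt d}$ solves $z_t=\Delta z+Mz$ and is at least $1$ on $\partial B_r(x)$, so $v-w\le z$ on $B_r(x)$.

Define the {\it arrival time}
\[
T_S(x):=\inf\{t\ge0\,|\,u_S(t,x)\ge1-\theta^*\},
\]
so that $\Gamma_S(t)=\{T_S\le t\}$. A superscript will indicate the reaction when needed.

\begin{lemma}\label{L.2.2}
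There is $K\ge1$ such that the following hold for all $g,g'\in\calR$ and $S,S',x,y$.

(i) $|T_S(x)-T_S(y)|\le C(1+|x-y|)$ and $C^{-1}\dist(x,S)-C\le T_S(x)\le C(1+\dist(x,S))$.

(ii) If $u_S(t,x)\ge\theta>0$, then $T_S(x)\le t+C_\theta$.

(iii) Let $K(1+\min\{\dist(x,S),\dist(x,S')\})\le R\le\infty$. If $g\le g'$ on $B_R(x)$ and each point of $S\cap B_R(x)$ is within distance $r$ of $S'$, then $T_{S'}^{g'}(x)\le T_S^g(x)+C(1+r)$.
\end{lemma}

\begin{proof}
The upper bounds in (i) follow from Lemma \ref{L.2.1}(i), and the lower bound from \eqref{2.3} with $w=0$. Then (ii) follows from (i) and Lemma \ref{L.2.1}(iii).

In (iii) we can assume $t:=T_S^g(x)\le T_{S'}^{g'}(x)$, so that $t\le CR/K$ by (i). Lemma \ref{L.2.1}(i) yields $t'\le C(1+r)$ with $u_{S'}^{g'}(t',\cdot)\ge u_{0,S}$ on $B_{R-R_0}(x)$. If $K$ is large, then \eqref{2.3} gives $u_{S'}^{g'}(t'+t,x)\ge1-2\theta^*$, and Lemma \ref{L.2.1}(i) finishes the proof.
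\end{proof}

The same proof shows that a different choice of $u_{0,S}$ changes $T_S$ by at most $C$.

\subsection{The Effective Equation}
Let $c^*$ be Lipschitz, with values in $[c_-,c_+]\subseteq(0,\infty)$. The Hamiltonian in \eqref{1.3} is then Lipschitz, with some constant $\Lambda$. Hence if two Lipschitz solutions are ordered on $\bar B_{\Lambda t}(x)$ at time $0$, they are ordered at $(t,x)$ \cite{CL1}. Also, non-decreasing Lipschitz functions of solutions are solutions \cite{BSS}. It follows that for any Lipschitz solutions $v,w$,
\begin{equation}\label{2.4}
\{v(0,\cdot)>0\}\cap\bar B_{\Lambda t}(x)\subseteq\{w(0,\cdot)>0\}\quad\text{and}\quad v(t,x)>0\qquad\Longrightarrow\qquad w(t,x)>0.
\end{equation}
Indeed, for each $\delta>0$, compactness yields $k>0$ with $(v(0,\cdot)-\delta)_+\le k\,w(0,\cdot)_+$ on $\bar B_{\Lambda t}(x)$.

In particular, $\Theta^S(t)$ depends only on the open set $S$, it is monotone in $S$, and it has the semigroup property. Let $\bar T_S(x):=\inf\{t>0\,|\,x\in\Theta^S(t)\}$. Solutions to \eqref{1.3} are continuous and non-decreasing in time, so $\Theta^S(t)=\{\bar T_S<t\}$ for $t>0$. Comparison with constant speeds yields
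\begin{equation}\label{2.5}
c_+^{-1}\dist(x,S)\le\bar T_S(x)\le c_-^{-1}\dist(x,S).
\end{equation}
Finally, for convex open $S$ we have (see \cite[Theorem 1.4(iii)]{LZ} and its proof)
\begin{equation}\label{2.6}
\Theta^S(t)=\bigcap_{e\in\bbS^{d-1}}\Big\{x\,\Big|\,x\cdot e<\sup_{y\in S}y\cdot e+c^*(e)t\Big\}.
\end{equation}

\section{A Stability Lemma}\label{S3}

Let $a:=\min\{\mu_*,\frac{c_0}{4d}\}$ and $\varphi_S(x):=Me^{R_0-a\dist(x,S)}$. Note that $\varphi_S\ge M$ on $B_{R_0}(S)$, and that $\varphi_S\ge e^{1-\mu_*\dist(\cdot,S)}$.

\begin{lemma}\label{L.3.1}
For each $\theta\in(0,1)$ there is $C_\theta$ with the following property. Let $g\in\calR$ and $0\le\eta\le C_\theta^{-1}$, and let $v$ solve \eqref{2.2} with some Lipschitz reaction in place of $g$. Assume that $v(0,\cdot)\le\varphi_S$ and
\[
v_t-\Delta v\le g(x,v)+\eta\chi_{\{v>\theta_1\}}+\varphi_S\qquad\text{on }(0,t_1]\times\bbR^d.
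\]
If $v(t_1,x_1)\ge\theta$, then $T_S^g(x_1)\le(1+C_\theta\eta)t_1+C_\theta$.
\end{lemma}

\begin{proof}
Let $u:=u_S^g$ and $b:=\frac14ac_0$. Pick Lipschitz $\zeta_0,\zeta_1$ with
\[
\chi_{(\theta_1,\infty)}\le\zeta_0\le\chi_{(\theta_1/2,\infty)}\qquad\text{and}\qquad\chi_{[1-\theta^*,\infty)}\le\zeta_1\le\chi_{[1-2\theta^*,\infty)}.
\]
Let $s$ be any smooth function with $s(0)=s_0\ge\kappa_*$ and $s'\ge1$, and let $\psi\ge0$ solve
\[
\psi_t=\Delta\psi+\eta\,\zeta_1\big(u(s(t),x)\big)+\varphi_S,\qquad\psi(0,\cdot)=\varphi_S.
\]
We claim that with some $C_1$ independent of $s$ and $\eta$,
\begin{equation}\label{3.1}
\psi(t,x)\le C_1\big(\eta+e^{-2bs_0-bt}\big)\qquad\text{whenever }u(s(t),x)<1-\theta^*.
\end{equation}
Fix such $(t,x)$ and let $\kappa:=\kappa_{1-\theta^*}$. By Lemma \ref{L.2.1}(i) we have $\dist(x,S)\ge\frac{c_0}2(s_0+t-\kappa)$, as well as $|x-y|\ge\frac{c_0}2(t-t')-\frac{c_0}2\kappa$ whenever $t'\le t$ and $u(s(t'),y)\ge1-2\theta^*$. Therefore for all $y$ and $t'\le t$,
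\[
\varphi_S(y)\le Ce^{a|x-y|-2b(s_0+t)}\qquad\text{and}\qquad\zeta_1\big(u(s(t'),y)\big)\le Ce^{a|x-y|-2b(t-t')}.
\]
The heat kernel satisfies $\int G_\tau(y)e^{a|y|}dy\le2^de^{da^2\tau}\le2^de^{b\tau}$. So Duhamel's formula gives
\[
\psi(t,x)\le C\eta\int_0^te^{-b\tau}d\tau+Ce^{-2b(s_0+t)}\Big(e^{bt}+\int_0^te^{b\tau}d\tau\Big),
\]
which proves \eqref{3.1}.

Now take $s_0$ and $C_\theta$ so large that $C_1(\eta+e^{-2bs_0})\le\min\{\theta^*,\frac\theta2\}$, and define $s$ by
\[
s'(t):=1+\mu_*^{-1}\big(\eta+MC_1(\eta+e^{-bt})\big).
\]
Let $w(t,x):=u(s(t),x)+\psi(t,x)$. With $u$ and $u_t$ evaluated at $(s(t),x)$, we have
\[
w_t-\Delta w=(s'-1)u_t+g(x,u)+\eta\zeta_1(u)+\varphi_S.
\]
This is at least $g(x,w)+\eta\zeta_0(w)+\varphi_S$, as we see by considering three cases.
\begin{itemize}
\item If $u\ge1-\theta^*$, then $g(x,w)\le g(x,u)$ and $\zeta_1(u)=1$.
\item If $\theta^*\le u<1-\theta^*$, then $(s'-1)u_t\ge\eta+M\psi$ by \eqref{3.1} and Lemma \ref{L.2.1}(iii).
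\item If $u<\theta^*$, then $w\le2\theta^*\le\frac12\theta_1$ by \eqref{3.1}, so $g(x,w)=\zeta_0(w)=0$.
\end{itemize}
Since $v$ is a subsolution for the Lipschitz reaction $g+\eta\zeta_0+\varphi_S$, we obtain $v\le w$ up to time $t_1$. So $v(t_1,x_1)\ge\theta$ and \eqref{3.1} imply $u(s(t_1),x_1)\ge\min\{1-\theta^*,\frac\theta2\}$. The claim now follows from Lemma \ref{L.2.2}(ii) and $s(t_1)\le s_0+(1+C\eta)t_1+C$.
\end{proof}

\begin{corollary}\label{C.3.2}
The following hold for all $g,g'\in\calR$, all $S,S',x$, and all $s,t\ge0$.

(i) $|T_{\Gamma_S(t)}(x)-(T_S(x)-t)_+|\le C$ and $\Gamma_S(t+s)\subseteq B_{C(1+s)}(\Gamma_S(t))$.

(ii) Let $K(1+\dist(x,S'))\le R\le\infty$. If $T_S\le s$ on $B_R(x)\cap S'$, then
\[
T_S(x)\le s+T_{S'}(x)+C.
\]
If $x\notin S'$ and $T_S>s$ on $B_R(x)\setminus S'$, then
\[
T_S(x)\ge s+T_{S'}(x)-C.
\]

(iii) If $|g-g'|\le\eta$ outside of $S$, then $|T_S^g(x)-T_S^{g'}(x)|\le C(1+\eta\dist(x,S))$.
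\end{corollary}

\begin{proof}
(i) Let $\Gamma:=\Gamma_S(t)$. If $x\in\Gamma$, both terms in the first claim vanish, so let $x\notin\Gamma$. Lemma \ref{L.2.1}(i) gives $u_S(t+C,\cdot)\ge u_{0,\Gamma}$, hence $T_S(x)\le t+C+T_\Gamma(x)$. Lemma \ref{L.2.1}(iii) gives $u_S(t,\cdot)\le\varphi_\Gamma$, so Lemma \ref{L.3.1} with $v:=u_S(t+\cdot,\cdot)$ and $\eta=0$ yields $T_\Gamma(x)\le T_S(x)-t+C$. The second claim follows from the first and Lemma \ref{L.2.2}(i).

(ii) Compare $\Gamma_S(s)$ with $S'$ via Lemma \ref{L.2.2}(iii), and then use (i).

(iii) If $\eta$ is small, apply Lemma \ref{L.3.1} to $v:=u_S^{g'}$, and then exchange $g$ and $g'$. Otherwise the claim follows from Lemma \ref{L.2.2}(i).
\end{proof}

\section{Fluctuations of Arrival Times and Planar Fronts}\label{S4}

\subsection{Finite Ranges of Dependence}
The first estimate does not require stationarity.

\begin{proposition}\label{P.4.1}
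Let $g$ be a random reaction with values in $\calR$ and range of dependence at most $\rho\ge1$. There is $C$, depending only on $\calR$, such that if $l,\lambda\ge1$ and $\dist(x,S)\le l$, then
\[
\bbP\big[\,|T_S(x)-\bbE T_S(x)|>C\sqrt{\rho l\lambda}\,\big]\le e^{-\lambda}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L.2.2}(i,iii), we can assume that $l\ge\rho$ and $S$ is bounded. For $j\ge0$, let $\Sigma_j$ be the union of all cubes $z+[0,1]^d$ with $z\in\bbZ^d$ that intersect $\{u_S(j\rho,\cdot)>\theta_1\}$. These sets are bounded, so they take countably many values. They increase with $j$, and $\Sigma_0$ is deterministic. Lemma \ref{L.2.2} yields $\Gamma_S(j\rho)\subseteq\Sigma_j\subseteq\Gamma_S(j\rho+C)$. Hence, with $Z_j:=\rho\,\#\{i<j\,|\,x\notin\Sigma_i\}$, Corollary \ref{C.3.2}(i) and Lemma \ref{L.2.2}(iii) give
\begin{equation}\label{4.1}
|T_S(x)-Z_j-T_{\Sigma_j}(x)|\le C\rho\qquad\text{and}\qquad|T_{\Sigma_{j+1}}(x)-T_{\Sigma_j}(x)|\le C\rho.
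\end{equation}

We first show that each event $E:=\{\Sigma_0=A_0,\dots,\Sigma_j=A_j\}$ lies in $\calE(B_1(A_j))$. Let $\hat u$ be the solution with initial data $u_{0,S}$ and reaction $(1-\dist(\cdot,A_j))_+\,g$. If either of $u_S,\hat u$ is at most $\theta_1$ on $[0,j\rho]\times(\bbR^d\setminus A_j)$, then it solves both equations up to time $j\rho$, and so the two coincide there. On $E$ this is the case for $u_S$. Therefore $E$ is the event that $\hat u$ has this property and produces the sets $A_0,\dots,A_j$, which proves the claim.

Next let $A':=B_{\rho+2}(A_j)$, $\phi:=(1-\dist(\cdot,A'))_+$, and $F_1(u):=M\min\{(u-\theta_1)_+,1-u\}$. Let $v$ be the solution with initial data $u_{0,A'}$ and reaction $\tilde g:=(1-\phi)g+\phi F_1$, and let $\tilde T$ be the first time at which $v(\cdot,x)\ge1-\theta^*$. Then $\tilde T$ is $\calE(\bbR^d\setminus A')$-measurable, so it is independent of $E$. Since $g\le\tilde g\le g+\varphi_{A'}$, the comparison principle and Lemma \ref{L.3.1} yield $\tilde T\le T_{A'}(x)\le\tilde T+C$. Thus $|\tilde T-T_{A_j}(x)|\le C\rho$, and with $h(A):=\bbE T_A(x)$ we obtain
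\[
\big|\bbE[T_{A_j}(x)\,|\,E]-h(A_j)\big|\le C\rho
\]
whenever $\bbP[E]>0$.

This and \eqref{4.1} show that the martingale $Y_j:=\bbE[T_S(x)\,|\,\Sigma_0,\dots,\Sigma_j]$ satisfies
\[
|Y_j-Z_j-h(\Sigma_j)|\le C\rho.
\]
We have $\Sigma_j\subseteq\Sigma_{j+1}\subseteq B_{C\rho}(\Sigma_j)$, so $|h(\Sigma_{j+1})-h(\Sigma_j)|\le C\rho$ by Lemma \ref{L.2.2}(iii). Hence $|Y_{j+1}-Y_j|\le C\rho$. Also $Y_0=\bbE T_S(x)$, and there is a deterministic $J\le Cl/\rho$ with $x\in\Sigma_J$, so that $|Y_J-T_S(x)|\le C\rho$. Azuma's inequality finishes the proof.
\end{proof}

\subsection{Infinite Ranges of Dependence}
From now on, arrival times refer to the reaction $f$.

\begin{proposition}\label{P.4.2}
Under the hypotheses of Theorem \ref{T.1}, if $l\ge2$, $\lambda\ge1$, and $\dist(x,S)\le l$, then
\begin{equation}\label{4.2}
\bbP\big[\,|T_S(x)-\bbE T_S(x)|>Cl^{1-\gamma}\lambda^\gamma\,\big]\le e^{-\lambda}.
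\end{equation}
Under {\bf(D3)} we require $\lambda\le p\ln l$, and $C$ depends on $p$.
\end{proposition}

Under {\bf(D1)} this is Proposition \ref{P.4.1}.

\begin{proof}[Proof under {\bf(D2)}]
Let $n$ be so large that $f_n$ exists and $\eta:=\alpha n^{-m}\le\frac\xi2$. We first replace $f_n$ by a reaction from $\calR$. Let $F(u):=\inf_{x,\omega}f(x,u,\omega)$ and $I(u'):=[\min\{u',1-\theta_1\},u']$, and define
\[
g(x,u):=\max\Big\{F(u),\ \sup_{x',u'}\big[f_n(x',u')-\eta-M|x-x'|-M\dist(u,I(u'))\big]\Big\},
\]
with the supremum over rational $(x',u')\in\bbR^d\times[0,1]$. Since $f$ is Lipschitz and $f(x',\cdot)\ge f(x',u')$ on $I(u')$, we have $f-2\eta\le g\le f$. Also, $g\ge F$ is $M$-Lipschitz in each variable and non-increasing for $u\in[1-\theta_1,1]$. It satisfies \eqref{2.1} because $f$ does so with $2\xi$. Hence $g\in\calR$. Only points with $|x-x'|\le1$ matter in the supremum because $f\le M$, so $g$ has range of dependence at most $n+2$.

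Corollary \ref{C.3.2}(iii) and Proposition \ref{P.4.1} now show that with probability at least $1-e^{-\lambda}$,
\[
|T_S(x)-\bbE T_S(x)|\le C\big(\sqrt{nl\lambda}+ln^{-m}\big).
\]
If $\lambda\le l$, we take $n$ comparable to $(l/\lambda)^{1/(1+2m)}$ and obtain \eqref{4.2}. If $\lambda>l$, then \eqref{4.2} follows from Lemma \ref{L.2.2}(i).
\end{proof}

\begin{proof}[Proof under {\bf(D3)}]
Call $\beta>0$ {\it admissible} if for each $p\in[2,\infty)$ there is $C_p$ such that
\[
\|T_S(x)-\bbE_QT_S(x)\|_{L^p(Q)}\le C_p\,l^\beta
\]
for {\it all} product probability measures $Q$ on $\Omega$, all $l\ge1$, and all $S,x$ with $\dist(x,S)\le l$. Let $\beta_*$ be the infimum of admissible exponents. By Chebyshev's inequality, it suffices to show $\beta_*\le\max\{\frac12,1-m\}$.

Define $f_n(x,u,\omega)$ by resetting the coordinates $\omega_z$ with $|z-x|>\frac n2$ to fixed values. Then {\bf(D2)} holds under every $Q$, with the same constants. The preceding proof did not use stationarity, so $\beta_0:=\frac{1+m}{1+2m}$ is admissible. We will prove that
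\begin{equation}\label{4.3}
\beta_*\le\frac{1-q}2+\max\{q\beta_*,\,1-qm\}\qquad\text{for all }q\in(\beta_0,1).
\end{equation}
This suffices: if $\beta_*>1-m$, then the maximum is $q\beta_*$ for $q$ near $1$, and \eqref{4.3} becomes $\beta_*\le\frac12$.

{\it Step 1: layers.} Fix $q\in(\beta_0,1)$, an admissible $\beta\le\beta_0$, and $Q$. Let $L$ be large and $\dist(x,S)\le L$. By Lemma \ref{L.2.2}(iii), we can assume $S\subseteq B_{CL}(x)$. Let
\[
l:=L^q,\qquad\delta:=1+Ll^{-m},\qquad h(y):=\bbE_QT_S(y).
\]
Then $\delta\le2l$ because $q>\beta_0\ge\frac1{1+m}$. By Lemma \ref{L.2.2}(i), there is a constant $J\ge3$ such that $|h(y)-h(z)|\le(J-3)l$ whenever $|y-z|\le l$. Let $s_k:=(k-J)_+l$ and $s_k':=(k+J)l$, and fix an integer $n\in[L/l,CL/l]$ with $s_n\ge\sup_\omega T_S(x)$. Partition $\bbZ^d$ into the deterministic layers
\[
D_k:=\{z\,|\,kl\le h(z)<(k+1)l\}\quad(0\le k<n),\qquad D_n:=\{z\,|\,h(z)\ge nl\},
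\]
and let $W_k:=B_l(D_k)$.

Outside some ball $B_{CL}(x)$ we have $T_S>2nl$ for all $\omega$. Let $G$ be an event on which $|T_S-h|\le l$ throughout this ball. Since $\beta<q$, admissibility of $\beta$, a union bound over lattice points, and Lemma \ref{L.2.2}(i) allow us to choose $G$ with $Q[\Omega\setminus G]\le C_pL^{-p}$ for every $p$. On $G$ we have $T_S\ge(k-J+2)l$ on $W_k$, and also $T_S\le s_k'$ on $W_k$ if $k<n$. So, by Lemma \ref{L.2.2}(ii), on $G$ we have
\begin{equation}\label{4.4}
u_S\le\theta_1\text{ on }(0,s_k]\times W_k,\qquad\text{and}\qquad W_k\subseteq\Gamma_S(s_k')\text{ if }k<n.
\end{equation}

{\it Step 2: resampling one layer.} Fix $k$. Let $\omega,\omega',\omega''$ each have law $Q$, agree outside $D_k$, and be independent on $D_k$. The three reactions then differ by at most $Cl^{-m}$ outside $W_k$. Assume for now that $\omega,\omega',\omega''\in G$. By \eqref{4.4} and Lemma \ref{L.3.1}, any two of them, say $\omega^1$ and $\omega^2$, satisfy
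\begin{equation}\label{4.5}
T_S^{\omega^2}(y)\le T_S^{\omega^1}(y)+C\delta\qquad\text{whenever }T_S^{\omega^1}(y)\le s_k.
\end{equation}
If $k=n$, this applies to $y=x$ and yields \eqref{4.7} below with $X:=0$. So let $k<n$.

Let $\Sigma$ be the finite set of lattice points within distance $\sqrt d$ of $\Gamma_S^{\omega''}(s_k)$. By \eqref{4.5} and Corollary \ref{C.3.2}(i), it is within Hausdorff distance $C\delta$ of both $\Gamma_S^\omega(s_k)$ and $\Gamma_S^{\omega'}(s_k)$. Hence
\begin{equation}\label{4.6}
|(T_S^\omega-s_k)_+-T_\Sigma^\omega|\le C\delta\qquad\text{and}\qquad|(T_S^{\omega'}-s_k)_+-T_\Sigma^{\omega'}|\le C\delta.
\end{equation}
Moreover, $S':=\Gamma_S^{\omega'}(s_k')\subseteq B_{C_2l}(\Sigma)$ for some constant $C_2$. Let
\[
X:=\max\big\{|T_\Sigma^\omega(z)-T_\Sigma^{\omega'}(z)|\ \big|\ z\in\bbZ^d\cap B_{2C_2l}(\Sigma)\big\}.
\]
Then \eqref{4.5}, \eqref{4.6}, and Lemma \ref{L.2.2}(i) yield $T_S^\omega\le T_S^{\omega'}+C\delta+X$ on $S'$. If $x\notin S'$, we apply parts (ii), (iii), and (i) of Corollary \ref{C.3.2} in turn, using $W_k\subseteq S'$, to get
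\[
T_S^\omega(x)\le s_k'+T_{S'}^\omega(x)+C\delta+X\le s_k'+T_{S'}^{\omega'}(x)+C\delta+X\le T_S^{\omega'}(x)+C\delta+X.
\]
So in all cases,
\begin{equation}\label{4.7}
T_S^\omega(x)-T_S^{\omega'}(x)\le C\delta+X.
\end{equation}

{\it Step 3: summation.} The definitions of $\Sigma$ and $X$ make sense outside $G$ as well. Conditionally on $\omega''$, the set $\Sigma$ is deterministic, and $\omega,\omega'$ have the same law. This law is a product measure, with point masses outside $D_k$. Since $X$ is a maximum of at most $CL^d$ terms, admissibility of $\beta$ gives $\|X\|_p\le C_pL^{d/p}l^\beta$. The left side of \eqref{4.7} has a symmetric law and never exceeds $CL$. So \eqref{4.7} and the bound on $Q[\Omega\setminus G]$ yield
\[
\|T_S^\omega(x)-T_S^{\omega'}(x)\|_p\le C_p\big(\delta+L^{d/p}l^\beta\big).
\]
By Jensen's inequality, this also bounds the $L^p$ norm of each increment of the martingale obtained from $T_S(x)$ by revealing the layers $D_0,\dots,D_n$ one at a time. Burkholder's and Minkowski's inequalities now give
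\[
\|T_S(x)-\bbE_QT_S(x)\|_p\le C_pL^{(1-q)/2}\big(L^{1-qm}+L^{q\beta+d/p}\big).
\]
As $L^p$ norms increase with $p$, each exponent above $\frac{1-q}2+\max\{q\beta,1-qm\}$ is admissible. Taking the infimum over $\beta$ proves \eqref{4.3}.
\end{proof}

\subsection{Planar Fronts}
For $x\in\bbR^d$, $e\in\bbS^{d-1}$, and $l>0$, let
\[
\calH(x,e,l):=\{y\,|\,(y-x)\cdot e\le-l\}\qquad\text{and}\qquad T(x,e,l):=T_{\calH(x,e,l)}(x).
\]
Lemma \ref{L.2.2}(i,iii) shows that
\begin{equation}\label{4.8}
|T(x,e,l)-T(x',e',l')|\le C\big(1+|x-x'|+|l-l'|+l|e-e'|\big).
\end{equation}

\begin{proposition}\label{P.4.3}
Under the hypotheses of Theorem \ref{T.1}, there is a Lipschitz $c^*:\bbS^{d-1}\to(0,\infty)$ such that the following holds. For each $L\ge8$ and $\lambda\ge\ln L$ there is an event $G_{L,\lambda}$ of probability at least $1-e^{-\lambda}$ on which
\begin{equation}\label{4.9}
\left|T(x,e,l)-\frac l{c^*(e)}\right|\le Cl^{1-\gamma}\lambda^\gamma\qquad\text{for all $|x|\le L^2$, $e\in\bbS^{d-1}$, and $l\in[L^{1/3},L]$.}
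\end{equation}
Under {\bf(D3)} we require $\lambda\le p\ln L$, and $C$ depends on $p$.
\end{proposition}

\begin{proof}
Fix $e$, and let $h(l):=\bbE T(0,e,l)$ and $\delta(l):=l^{1-\gamma}(\ln l)^\gamma$. Stationarity and \eqref{4.8} yield $|\bbE T(x,e,l)-h(l)|\le C$ for all $x$. We claim that
\begin{equation}\label{4.10}
|h(l+l')-h(l)-h(l')|\le C\delta(l+l')\qquad\text{whenever }l_1:=l+l'\ge2.
\end{equation}
Let $H:=\calH(0,e,l_1)$, $H':=\calH(0,e,l')$, and $B:=B_{K(1+l_1)}(0)$. If $y\in H'$, then $\calH(y,e,l)\subseteq H$, so $\bbE T_H(y)\le h(l)+C$. If $y\notin H'$, then $H\subseteq\calH(y,e,l)$, so $\bbE T_H(y)\ge h(l)-C$. Apply \eqref{4.2} at the lattice points near $B$, with $\lambda$ a large multiple of $\ln l_1$, and use Lemma \ref{L.2.2}(i). We find that with probability at least $1-l_1^{-1}$,
\[
T_H\le h(l)+C\delta(l_1)\ \text{ on }B\cap H'\qquad\text{and}\qquad T_H>h(l)-C\delta(l_1)\ \text{ on }B\setminus H'.
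\]
Corollary \ref{C.3.2}(ii) then gives $|T_H(0)-h(l)-T_{H'}(0)|\le C\delta(l_1)$. (If $h(l)-C\delta(l_1)<0$, the lower bound on $T_H(0)$ follows from $H\subseteq H'$ instead.) The same quantity never exceeds $Cl_1$, so taking expectations proves \eqref{4.10}.

By \eqref{4.10}, the limit $\bar h(l):=\lim_{k\to\infty}2^{-k}h(2^kl)$ exists, is additive in $l>0$, and satisfies $|\bar h(l)-h(l)|\le C\delta(l)$ for $l\ge2$. Being non-negative, it is linear. We write $\bar h(l)=l/c^*(e)$, where $C^{-1}\le c^*(e)\le C$ by Lemma \ref{L.2.2}(i). Dividing \eqref{4.8} by $l=l'\to\infty$ shows that $c^*$ is Lipschitz.

Finally, by \eqref{4.8} it suffices to obtain \eqref{4.9} for at most $CL^{3d}$ triples $(x,e,l)$. This follows from \eqref{4.2}, with a large multiple of $\lambda$ in place of $\lambda$, and a union bound.
\end{proof}

\section{Proof of Theorem \ref{T.1}}\label{S5}

The rest of the proof is deterministic. Let $L$ be at least a large constant, let $\lambda$ be as in Proposition \ref{P.4.3}, and fix $\omega\in G_{L,\lambda}$. The main step is the following estimate.

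\begin{proposition}\label{P.5.1}
If $S$ is open, $|x|\le L$, and $\dist(x,S)\le L$, then
\begin{equation}\label{5.1}
-CL(\lambda/L)^{\sigma_+}\le T_S(x)-\bar T_S(x)\le CL(\lambda/L)^{\sigma_-},
\end{equation}
where $\sigma_\pm$ are as in Theorem \ref{T.1}, with $S$ in place of $A_\pm$.
\end{proposition}

Both $T_S(x)$ and $\bar T_S(x)$ are at most $CL$, so in its proof we can assume that $L/\lambda$ is large.

\subsection{Comparison of the Two Evolutions}
Let $\tau\in[L^{1/3},\frac L2]$. There are constants $K_1,C_3\ge1$ such that, with $E:=C_3\tau^{1-\gamma}\lambda^\gamma$, both $T=T_S$ and $T=\bar T_S$ have the following properties. For all $|x|\le L^2$, $e\in\bbS^{d-1}$, $b\in[\tau,2\tau]$, and $s\ge0$,
\begin{align}
T\le s\ \text{ on }B_{K_1\tau}(x)\cap\calH(x,e,b)\qquad&\Longrightarrow\qquad T(x)\le s+\frac b{c^*(e)}+E,\label{5.2}\\
T>s\ \text{ on }B_{K_1\tau}(x)\setminus\calH(x,e,b)\qquad&\Longrightarrow\qquad T(x)\ge s+\frac b{c^*(e)}-E.\label{5.3}
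\end{align}
For $T_S$, this is Corollary \ref{C.3.2}(ii) combined with \eqref{4.9}. For $\bar T_S$, it holds even with $E=0$ once $K_1>2\Lambda/c_-$. To see this, use \eqref{2.4} to compare the planar solution $c^*(e)t-b-(y-x)\cdot e$ to \eqref{1.3} with the evolution of $\Theta^S(s')$, taking $s'\downarrow s$ for \eqref{5.2} and $s'=s$ for \eqref{5.3}.

\begin{lemma}\label{L.5.2}
There is $C_0$ such that the following holds when $(T,T')$ is either $(T_S,\bar T_S)$ or $(\bar T_S,T_S)$. Let $\tau\ge\max\{L^{1/3},C_0\lambda\}$ and $C_0\tau\le r\le l\le2L$, and let $|y|\le\frac12L^2$ and $\dist(y,S)\le l$. Then there is $z\in B_{Cl}(y)$ with $\dist(z,S)\le r+C\tau$ such that
\[
\sup_{\bar B_r(y)}T\le T'(y)+T(z)+Cl\left(\frac\tau r+\Big(\frac\lambda\tau\Big)^\gamma\right).
\]
\end{lemma}

\begin{proof}
Take $C_0\ge4K_1^2$ so large that $E\le\frac\tau{4c_+}$, and let $\Phi(y):=\sup_{\bar B_r(y)}T$. We claim that if $|y|\le L^2-r$ and $T'(y)\ge\tau/c_-$, then there is $y'\in B_{K_1\tau}(y)$ with
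\begin{equation}\label{5.4}
T'(y')\le T'(y)-\frac\tau{2c_+}\qquad\text{and}\qquad\Phi(y)-T'(y)\le\Phi(y')-T'(y')+C\Big(\frac{\tau^2}r+E\Big).
\end{equation}

Pick $x\in\bar B_r(y)$ with $T(x)\ge\Phi(y)-1$, and write $x-y=r'e$ with $r'\in[0,r]$ and $e\in\bbS^{d-1}$. Let $s:=T'(y)-\tau/c^*(e)+2E\ge0$. The conclusion of \eqref{5.3} fails for $T'$ at $y$ with $b=\tau$. So there is $y'\in B_{K_1\tau}(y)$ with
\[
(y'-y)\cdot e>-\tau\qquad\text{and}\qquad T'(y')\le s.
\]
This gives the first inequality in \eqref{5.4}.

Now let $b:=\tau+2K_1^2\tau^2/r\le2\tau$. We will show that
\begin{equation}\label{5.5}
B_{K_1\tau}(x)\cap\calH(x,e,b)\subseteq\bar B_r(y').
\end{equation}
For $x'$ in the left-hand set, let $w:=(x'-x)-(y'-y)$. Then $|w|\le2K_1\tau\le r$ and $w\cdot e\le-2K_1^2\tau^2/r$, hence $|re+w|\le r$. The vector $x'-y'=r'e+w$ lies on the segment from $w$ to $re+w$, so \eqref{5.5} follows. Thus \eqref{5.2} applies with $\Phi(y')$ in place of $s$, and
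\[
\Phi(y)\le\Phi(y')+\frac b{c^*(e)}+E+1.
\]
Subtracting $T'(y)\ge T'(y')+\tau/c^*(e)-2E$ yields the second inequality in \eqref{5.4}.

Starting from the point $y$ in the lemma, we iterate \eqref{5.4} until we reach a point $y_*$ with $T'(y_*)<\tau/c_-$. This takes at most $Cl/\tau$ steps, so all the points lie in $B_{Cl}(y)$, and the claim applies to them because $L$ is large. We obtain
\[
\Phi(y)\le T'(y)+\Phi(y_*)+Cl\Big(\frac\tau r+\frac E\tau\Big).
\]
Since $\dist(y_*,S)\le C\tau$ by Lemma \ref{L.2.2}(i) or \eqref{2.5}, it remains to pick $z\in\bar B_r(y_*)$ with $T(z)\ge\Phi(y_*)-1$.
\end{proof}

\subsection{Proof of Proposition \ref{P.5.1}}
{\it General sets.} Let $\sigma:=\frac\gamma{1+2\gamma}\le\frac14$, and apply Lemma \ref{L.5.2} to both pairs $(T,T')$, with
\[
y:=x,\qquad l:=L,\qquad\tau:=L(\lambda/L)^{2\sigma},\qquad r:=L(\lambda/L)^\sigma.
\]
Its hypotheses hold because $L/\lambda$ is large. We have $T(z)\le Cr$ and $L\tau/r=L(\lambda/\tau)^\gamma=r$, so $|T_S(x)-\bar T_S(x)|\le Cr$.

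\smallskip
{\it Constant speeds.} Let $c^*\equiv c$, so that $\bar T_S=c^{-1}\dist(\cdot,S)$, and let $\sigma:=\frac\gamma{1+\gamma}\le\frac13$. Let $\delta(l,R)$ be the supremum of $|T_S(x)-\bar T_S(x)|$ over all open $S$ and all $x$ with $|x|\le R$ and $\dist(x,S)\le l$. With $l_0:=L(\lambda/L)^\sigma$, we claim that
\[
\delta(l,R)\le\delta\big(\tfrac l2,R+Cl\big)+Cl^{1-\sigma}\lambda^\sigma\qquad\text{for $l\in[l_0,L]$ and $R\le\tfrac14L^2$.}
\]
Iterating this from $l=R=L$ until $l<l_0$, where $\delta\le Cl_0$, yields \eqref{5.1}.

To prove the claim, let $\tau:=l(\lambda/l)^\sigma$ and $r:=\frac l4$. Then $l/\lambda$ is large and $\tau\ge L^{4/9}$, so Lemma \ref{L.5.2} applies (also with $2l$ in place of $l$), and its last term is at most $C\tau$. Let $|x|\le R$ and $D:=\dist(x,S)\in(\frac l2,l]$. Pick $y\in\partial B_r(x)$ with $\dist(y,S)=D-r$. Since $r+C\tau\le\frac l2$, the lemma with $T=T_S$ gives
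\[
T_S(x)\le\frac{D-r}c+\frac rc+\delta\big(\tfrac l2,R+Cl\big)+C\tau.
\]
The lemma with $T=\bar T_S$ gives $\frac Dc\le T_S(y)+\frac rc+C\tau$ for each $y\in\bar B_r(x)$. So we can apply Corollary \ref{C.3.2}(ii) with $S':=\bbR^d\setminus\bar B_r(x)$ and $s:=\frac{D-r}c-C\tau\ge0$, and obtain
\[
T_S(x)\ge\frac{D-r}c+T_{S'}(x)-C\tau\ge\frac Dc-\delta\big(\tfrac l2,R\big)-C\tau.
\]
This proves the claim.

\smallskip
{\it Convex sets and half-spaces.} For $l\le L^{1/3}$, both terms on the left of \eqref{4.9} are at most $CL^{1/3}$. Hence $|T(x,e,l)-l/c^*(e)|\le CL^{1-\gamma}\lambda^\gamma$ for all $l\in(0,L]$. This and Lemma \ref{L.2.2}(iii) prove both bounds in \eqref{5.1} for half-spaces. If $S$ is convex and $0<t<\bar T_S(x)$, then by \eqref{2.6} there is $e$ with
\[
l:=x\cdot e-\sup_{y\in S}y\cdot e\ge c^*(e)t.
\]
We have $l\le L$ and $S\subseteq\calH(x,e,l)$, so $T_S(x)\ge T(x,e,l)-C\ge t-CL^{1-\gamma}\lambda^\gamma$. Letting $t\uparrow\bar T_S(x)$ finishes the proof. \qed

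\subsection{Conclusion of the Proof}
Constants may now also depend on $\theta$ and $N$. Let $u(t,x):=u_\eps(\eps t,\eps x,\omega)$ and $S_\pm:=\eps^{-1}A_\pm$. We first show that if $R$ is large enough, then \eqref{1.6} implies for all $\omega,t,x$,
\begin{equation}\label{5.6}
t\ge T_{S_-}(x)+C\qquad\Longrightarrow\qquad u(t,x)\ge\theta\qquad\Longrightarrow\qquad t\ge T_{S_+}(x)-C.
\end{equation}
The second implication is Lemma \ref{L.3.1} with $\eta=0$. For the first, let $F(u):=\inf_{x,\omega}f(x,u,\omega)$ and let $U'=F(U)$ with $U(0)=1-\theta_1$. By {\bf(H1)}, there is $t_1\ge1$ with $U(t_1)\ge1-\theta^*$. If $R$ is large, \eqref{2.3} yields $u(t_1,\cdot)\ge1-2\theta^*$ on $S_-$. Lemma \ref{L.2.1}(i) then gives $u(t_2,\cdot)\ge u_{0,S_-}$ for some $t_2\in[1,C]$. Hence $u(t_2+T_{S_-}(x),x)\ge1-\theta^*$, and another application of Lemma \ref{L.2.1}(i) proves \eqref{5.6}.

Now let $L:=C_4\eps^{-1}$ and $\omega\in G_{L,C_4\lambda}$, where $C_4$ is a large constant (so that, in particular, $C_4\lambda\ge\ln L$). Let $|x|\le N$ and $t\in[0,N]$, and note that $\bar T_{A_\pm}(x)=\eps\bar T_{S_\pm}(\eps^{-1}x)$ and $\eps\le C(\eps\lambda)^{\sigma_\pm}$.

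If $\bar T_{A_-}(x)\le N$, then $\dist(\eps^{-1}x,S_-)\le L$ by \eqref{2.5}. So \eqref{5.1} and \eqref{5.6} show that $u_\eps(t,x,\omega)\ge\theta$ whenever $t\ge\bar T_{A_-}(x)+C(\eps\lambda)^{\sigma_-}$. This is the first inclusion in \eqref{1.7}.

If $u_\eps(t,x,\omega)\ge\theta$, then $T_{S_+}(\eps^{-1}x)\le\eps^{-1}t+C$ by \eqref{5.6}, so $\dist(\eps^{-1}x,S_+)\le L$ by Lemma \ref{L.2.2}(i). Then \eqref{5.1} gives $\bar T_{A_+}(x)<t+C(\eps\lambda)^{\sigma_+}$, which is the second inclusion. \qed

\section{Proof of Theorem \ref{T.2}}\label{S6}

For $k\ge1$, let $l_k:=2^k$ and $\eta_k:=l_k^{-m}$. Let $\Pi_k$ be independent Poisson processes on $\bbR^d$ with intensities $l_k^{-d}$, and define
\[
V_k(x):=\min\{1,\,l_k^{-1}\dist(x,\Pi_k)\},\qquad V:=\sum_{k\ge1}\eta_kV_k,\qquad V_*:=\sum_{k\ge1}\eta_k.
\]
Let $F(u):=(u-\frac13)_+(1-u)$ and $s_1:=4(2+V_*)$. Our reaction will be
\[
f(x,u,\omega):=(s+V(x))F(u)
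\]
for a suitable $s\in[1,s_1]$. It satisfies {\bf(H1)} with $\theta_1=\frac14$, as well as {\bf(H2)}, and its law is invariant under all shifts. Let $\omega_z$ consist of the restrictions of all the $\Pi_k$ to $z+[0,1)^d$. Then {\bf(D3)} holds because $V_k(x)$ depends only on $\Pi_k\cap B_{l_k}(x)$. We fix one class $\calR$ containing all the reactions that appear below.

Let $H:=\{x\cdot e\le0\}$, and for $s\in[1,s_1+1]$ let $\tau_k(s)$ be the arrival time $T_H(l_ke)$ for the reaction $(s+V-\eta_kV_k)F$. It is independent of $\Pi_k$ and non-increasing in $s$. We first find $s$ at which it is sensitive to changes of size $\eta_k$.

For a constant $q>0$, fronts for the reaction $qF$ spread with speed $\sqrt q\,c_F$, where $c_F>0$ is the speed for $F$ \cite{AW}. Comparison with $q=2+V_*$ and $q=s_1$ therefore shows that $\tau_k(2)-\tau_k(s_1)\ge C^{-1}l_k$ for all $\omega$ and all large $k$. Let
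\[
Y_k(s):=\frac{\tau_k(s+\frac12\eta_k)-\tau_k(s+\eta_k)}{\eta_kl_k}.
\]
Then $0\le Y_k(s)\le C$ by Corollary \ref{C.3.2}(iii), and for large $k$,
\[
\int_1^{s_1}Y_k(s)\,ds=\frac1{\eta_kl_k}\left(\int_{1+\eta_k/2}^{1+\eta_k}\tau_k(s)\,ds-\int_{s_1+\eta_k/2}^{s_1+\eta_k}\tau_k(s)\,ds\right)\ge\frac{\tau_k(2)-\tau_k(s_1)}{2l_k}\ge\frac1{2C}.
\]
By the reverse Fatou lemma, there is $s\in[1,s_1]$ with $\limsup_{k\to\infty}\bbE Y_k(s)>0$. Fix this $s$. Then there is $c_1>0$ such that $\bbP[Y_k(s)\ge2c_1]\ge2c_1$ for infinitely many $k$. For such $k$ and any $\tau\in\bbR$, at least one of the events
\[
E_k^+:=\big\{\tau_k(s+\tfrac12\eta_k)\ge\tau+c_1\eta_kl_k\big\},\qquad E_k^-:=\big\{\tau_k(s+\eta_k)\le\tau-c_1\eta_kl_k\big\}
\]
has probability at least $c_1$.

Let $B:=B_{2Kl_k}(l_ke)$, and consider the events $D_k^+:=\{V_k\le\frac12\text{ on }B\}$ and $D_k^-:=\{V_k=1\text{ on }B\}$. By scaling, their probabilities are positive and independent of $k$. They depend only on $\Pi_k$, so they are independent of $E_k^\pm$. By Lemma \ref{L.2.2}(iii), the arrival time for $f$ satisfies
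\[
T_H(l_ke)\ge\tau_k(s+\tfrac12\eta_k)-C\ \text{ on }D_k^+\qquad\text{and}\qquad T_H(l_ke)\le\tau_k(s+\eta_k)+C\ \text{ on }D_k^-.
\]
Hence there is $c_2>0$ such that for infinitely many $k$ and all $\tau\in\bbR$,
\[
\bbP\big[\,|T_H(l_ke)-\tau|\ge c_1l_k^{1-m}-C\,\big]\ge c_2.
\]
Finally, let $\eps:=l_k^{-1}$. Then \eqref{5.6} and Lemma \ref{L.2.2}(iii) give $|\eps^{-1}t_\eps-T_H(l_ke)|\le C$, both for the half-space and for its intersection with a large enough ball. Since $l_k^{1-m}\to\infty$, the theorem follows. \qed

\end{document}
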